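\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\kappa}{\varkappa}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
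\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Singular potentials concentrated near hypersurfaces]
{Resolvent and eigenvalue asymptotics for Schr\"odinger operators with singular potentials concentrated near hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $H_\eps=-\Delta+W+\eps^{-2}V(s,r/\eps)+\eps^{-1}U(s,r/\eps)$ in $\Real^d$, $d\ge2$, where $(s,r)$ are normal coordinates near a closed hypersurface. Let the transverse operator $T(s)=-\partial_t^2+V(s,t)$ have a zero-energy resonance for all $s$ or for none. We show that $H_\eps$ splits, with the optimal error $O(\eps)$, into a transmission (or Dirichlet) operator and finitely many explicit operators on the hypersurface. This holds for the resolvent in norm and, if $W$ is confining, for all eigenvalues below a given level, including those tending to $-\infty$. The operators $H_\eps$ converge in the strong resolvent sense, and they converge in the norm resolvent sense if and only if $T(s)\ge0$. In the plane, a quantization rule determines all sequences $\eps\to0$ along which norm convergence holds. Without an assumption on the resonances, even the strong limit may fail to exist.
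\end{abstract}

\maketitle

\section{Introduction}

In solvable models of quantum mechanics, a thin layer of a strong potential is replaced by transmission conditions on a hypersurface $\Sigma$. To justify such a model, one has to know in which topology it approximates the regular Hamiltonians, and which part of their spectrum it misses. For $\delta$-potentials the answer is known. The Hamiltonians with potentials $\eps^{-1}U(s,r/\eps)$ converge in the norm resolvent sense, as shown in \cite{AGS} for spheres and in \cite{BEHL}, with the rate $O(\eps|\ln\eps|)$, for $C^2$-hypersurfaces and bounded $U$.

Dipole layers, which correspond to the formal expression
\[
 -\Delta+W+a\,\partial_\nu\delta_\Sigma+b\,\delta_\Sigma,
\]
require the stronger scaling $\eps^{-2}V$. On the line, the regularized operators still converge in the norm resolvent sense \cite{GH10,G12,GH13}. The limit depends on whether $-\partial_t^2+V$ has a zero-energy resonance. Finitely many eigenvalues may escape to $-\infty$, and their asymptotics were found in \cite{GH25}.

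Golovaty \cite{G20} treated closed curves in the plane, with $V$ independent of the point of the curve and $W$ growing at infinity. He derived the limit operator $\cH$, whose transmission conditions contain the curvature. His main theorems say that a non-zero weak limit of eigenfunctions with convergent eigenvalues is an eigenfunction of $\cH$, and that every eigenvalue of $\cH$ is within $O(\eps)$ of the spectrum of $H_\eps$. He also observed that other real numbers can be limit points of eigenvalues, and he left the asymptotics of the low-lying eigenvalues open. As far as we know, these are the strongest results available for $V\ne0$ and $d\ge2$. They do not include convergence of the resolvents or a count of the eigenvalues.

The purpose of this paper is to describe the resolvent and the whole spectrum below any fixed level. We work in any dimension and let $V$ vary along $\Sigma$. The operator $\cH$ turns out to be one summand of the correct model. Each negative eigenvalue of the transverse operator adds another summand, which describes waves running along $\Sigma$. These waves do not affect strong resolvent convergence, but they destroy norm resolvent convergence. In particular, the one-dimensional theorem fails for every genuine dipole layer covered by our hypothesis.

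We use several known ideas. The boundary layer in Section~\ref{SubLayer} is a low-regularity version of the one in \cite{G20}. The surface operators come from second-order adiabatic perturbation theory, as developed for constrained systems in \cite{WT,LT}. Their lowest eigenvalues resemble those of strong $\delta$-interactions \cite{EY}. Eigenvalues that sweep repeatedly through the real axis also occur in singular Robin problems \cite{NPT}. Our counterexample combines spectral averaging with a Baire category argument, in the spirit of \cite{SW,Si}. The main new step is an estimate that separates the surface waves, whose frequency is of order $\eps^{-1}$, from the bulk states of the same energy.

\section{Statement of Problem and Main Results}

Let $\Sigma\subset\Real^d$, $d\ge2$, be a smooth compact connected hypersurface without boundary, with interior $\Omega^-$ and exterior $\Omega^+$. Let $\nu$ be the unit normal pointing into $\Omega^+$, let $L=-d\nu$ be the Weingarten map, and put $\kappa=\tr L$. The real potential $W\in L^\infty_{loc}(\Real^d)$ is bounded below and smooth near $\Sigma$. Fix $r_0>0$ such that for $|r|\le r_0$ the formula $x=s+r\nu(s)$ defines coordinates and $W$ is smooth. We study
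\[
 H_\eps=H_0+V_\eps,\qquad H_0=-\Delta+W,\qquad
 V_\eps=\eps^{-2}V(s,r/\eps)+\eps^{-1}U(s,r/\eps),
\]
where $V$ and $U$ are smooth maps from $\Sigma$ to real functions in $L^\infty(\Real)$ supported in $[-1,1]$. The operators $\nabla$, $\dv$ and $\Delta_\Sigma$ act along $\Sigma$. We write $\la\cdot,\cdot\ra$ for the scalar product in the variable $t=r/\eps$. Throughout, $\eps$ is small and the constants do not depend on it.

Let $\Gamma$ be the set of $s\in\Sigma$ at which $T(s)=-\partial_t^2+V(s,\cdot)$ has a \emph{zero-energy resonance}, that is, $-h''+Vh=0$ has a bounded solution $h\ne0$. Except in Theorem~\ref{ThmMixed}, we assume that
\begin{equation}\label{Hyp}
 \Gamma=\Sigma\quad\text{(resonant case)}\qquad\text{or}\qquad
 \Gamma=\emptyset\quad\text{(non-resonant case)}.
\end{equation}
This is automatic if $V$ does not depend on $s$, as in \cite{G20}.

The operator $\cH$ acts as $-\Delta+W$ off $\Sigma$. Its domain consists of the functions that agree in each of $\Omega^\pm$ with an element of $\dom H_0$ and satisfy the following conditions on $\Sigma$. In the resonant case we normalize $h(s,t)$ by $h(s,-1)=1$, put $\theta=h(\cdot,1)$ and $\mu=\la Uh,h\ra$, and require
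\begin{equation}\label{Trans}
 u^+=\theta u^-,\qquad
 \theta\partial_\nu u^+-\partial_\nu u^-=\big(\tfrac12(\theta^2-1)\kappa+\mu\big)u^-.
\end{equation}
In the non-resonant case we put $h=0$ and require $u^\pm=0$. By standard elliptic theory, $\cH$ is self-adjoint and bounded below. In the resonant case let $M_\eps$ be multiplication by $h(s,r/\eps)$ for $-\eps<r<0$, by $h(s,r/\eps)/\theta(s)$ for $0<r<\eps$, and by $1$ elsewhere. In the non-resonant case let $M_\eps=1$.

Under \eqref{Hyp}, the number $N$ of negative eigenvalues of $T(s)$ is constant (Proposition~\ref{PropT}). Denote these eigenvalues by $-\omega_1^2(s)<\dots<-\omega_N^2(s)$, where $\omega_j>0$. Let $\phi_j(s,t)$ be the normalized eigenfunctions, positive for $t<-1$. Let $R_j(s)$ be the inverse of $T(s)+\omega_j^2(s)$ on $\phi_j^\perp$, extended by $R_j\phi_j=0$. Put
\begin{gather*}
 G_j=1+2\eps\la t\phi_j,\phi_j\ra L+3\eps^2\la t^2\phi_j,\phi_j\ra L^2,\qquad
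 p_j=\la U\phi_j,\phi_j\ra,\\
 q_j=W|_\Sigma+\tfrac14\kappa^2-\tfrac12\tr L^2+\int_\Real|\nabla\phi_j|^2\,dt,
 \qquad \Pi=(1-\eps^3\Delta_\Sigma)^{-1},\\
 b_jf=U\phi_jf-2\eps\nabla\phi_j\cdot\nabla f-2\eps^2t\phi_j\dv(L\nabla f).
\end{gather*}
Thus $b_j$ maps functions of $s$ to functions of $(s,t)$. The \emph{surface operators} are
\begin{equation}\label{DefL}
 \cL_j^\eps=-\dv G_j\nabla-\eps^{-2}\omega_j^2+\eps^{-1}p_j+q_j-\Pi b_j^*R_jb_j\Pi,
 \qquad \dom\cL_j^\eps=W_2^2(\Sigma).
\end{equation}
The factors $\Pi$ serve only to make the last term bounded. Each $\cL_j^\eps$ is self-adjoint in $L^2(\Sigma)$, is bounded below and has discrete spectrum. Finally, define $\Phi_j^\eps\colon L^2(\Sigma)\to L^2(\Real^d)$ by $\Phi_j^\eps f=\eps^{-1/2}\phi_j(s,r/\eps)f(s)$ for $|r|<r_0$, and by zero elsewhere.

\begin{thm}\label{ThmRes}
Assume \eqref{Hyp}. For every non-real $z$,
\begin{equation}\label{Main}
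 \Big\|(H_\eps-z)^{-1}-M_\eps(\cH-z)^{-1}M_\eps
 -\sum_{j=1}^N\Phi_j^\eps(\cL_j^\eps-z)^{-1}(\Phi_j^\eps)^*\Big\|\le C\eps.
\end{equation}
\end{thm}

\begin{thm}\label{ThmConv}
Assume \eqref{Hyp}, let $z$ be non-real, and put $\delta_\eps=\|(H_\eps-z)^{-1}-(\cH-z)^{-1}\|$.

(i) $H_\eps\to\cH$ in the strong resolvent sense.

(ii) $\delta_\eps=\max_j\dist(z,\sigma(\cL_j^\eps))^{-1}+O(\eps^{1/2})$, where the maximum is zero if $N=0$. The remainder is $O(\eps)$ if $\Gamma=\emptyset$ or $V=0$.

(iii) $H_\eps\to\cH$ in the norm resolvent sense if and only if $N=0$. If $N\ge1$, then $\limsup_{\eps\to0}\delta_\eps=|\Im z|^{-1}$.
\end{thm}

We write $\lambda_n(A)$, $n\ge1$, for the eigenvalues of $A$ in increasing order, counted with multiplicity.

\begin{thm}\label{ThmEig}
Assume \eqref{Hyp}, let $W(x)\to+\infty$ as $|x|\to\infty$, and fix $\Lambda\in\Real$.

(i) Let $\widehat H_\eps=\cH\oplus\cL_1^\eps\oplus\dots\oplus\cL_N^\eps$. Then
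\[
 |\lambda_n(H_\eps)-\lambda_n(\widehat H_\eps)|\le C\eps
\]
whenever one of the two eigenvalues is at most $\Lambda$. The constant $C$ and the admissible range of $\eps$ do not depend on $n$.

(ii) If $v_{d-1}$ is the volume of the unit ball in $\Real^{d-1}$, then
\[
 \lim_{\eps\to0}(2\pi\eps)^{d-1}\,\#\{n\colon\lambda_n(H_\eps)\le\Lambda\}
 =v_{d-1}\sum_{j=1}^N\int_\Sigma\omega_j^{d-1}\,ds.
\]

(iii) If $V$ does not depend on $s$ and $N\ge1$, then for each fixed $n$
\[
 \lambda_n(H_\eps)=-\eps^{-2}\omega_1^2+
 \lambda_n\big(-\Delta_\Sigma+\eps^{-1}p_1+q_1-\la R_1U\phi_1,U\phi_1\ra\big)+O(\eps^{1/2}).
\]
The remainder is $O(\eps)$ if $p_1$ is constant.
\end{thm}

Theorem~\ref{ThmConv}(i) implies parts (i) and (ii) of Theorems 1 and 2 in \cite{G20}. Theorem~\ref{ThmEig}(i) implies part (iii) of both, adds multiplicities, and accounts for all the other eigenvalues. Together with Theorem~\ref{ThmEig}(iii), it solves the problem on low-lying eigenvalues posed there.

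\begin{rem}\rm
If $V_\eps$ converges in the sense of distributions, then $\int V\,dt=0$ for all $s$. If moreover $V\ne0$, then $N\ge1$, so norm resolvent convergence fails. For $V=0$ we get $\delta_\eps=O(\eps)$, which removes the logarithm from the bound of \cite{BEHL} for smooth compact data.
\end{rem}

\begin{rem}\rm
The rates in \eqref{Main} and Theorem~\ref{ThmEig}(i) are optimal. Let $\Sigma$ be the unit sphere, $U=0$, and let $V$ be the indicator of $[\frac12,1]$, so that $\Gamma=\emptyset$ and $N=0$. Take a confining $W\ge0$ that vanishes near the closed unit ball and is so large further out that $\lambda_1(\cH)$ is the first Dirichlet eigenvalue of the ball. Comparison with the ball of radius $1+\eps/2$ gives $\lambda_1(H_\eps)\le(1+\eps/2)^{-2}\lambda_1(\cH)$. Hence also $\delta_\eps\ge c\eps$.

The exponent $\frac12$ in Theorem~\ref{ThmConv}(ii) is exact whenever $\Gamma=\Sigma$, $N=0$ and $V\ne0$. Indeed, apply \eqref{Main} to $(\cH-z)w$, where $w\in\dom\cH$ and $w^-=1$. The difference of the resolvents gives $(M_\eps-1)w+o(\eps^{1/2})$, and $\|(M_\eps-1)w\|\ge c\eps^{1/2}$.
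\end{rem}

For $d=2$, the surface eigenvalues of moderate size can be computed. Let $s$ be the arc length, and put $\psi_j=(U+2\kappa\omega_j^2t)\phi_j$ and
\begin{gather*}
 c_j=\la R_j\psi_j,\psi_j\ra+4\omega_j^2\la R_j\partial_s\phi_j,\partial_s\phi_j\ra,\qquad
 \tau_j=\int_\Sigma\frac{ds}{2\omega_j},\\
 \cS_j(\eps)=\frac1\eps\int_\Sigma\Big(\frac{\omega_j^2-\eps p_j-\eps^2(q_j-c_j)}{G_j}\Big)^{1/2}ds
 -\eps\int_\Sigma\frac{(\omega_j')^2}{8\omega_j^3}\,ds,\qquad
 \lambda_{j,k}^\eps=\frac{2\pi k-\cS_j(\eps)}{\eps\tau_j}.
\end{gather*}

\begin{thm}\label{ThmPlane}
Assume \eqref{Hyp} and let $d=2$.

(i) Let $k=\lfloor n/2\rfloor$. If $|\lambda_n(\cL_j^\eps)|\le\eps^{-1}$ or $|\lambda_{j,k}^\eps|\le\eps^{-1}$, then
\[
 |\lambda_n(\cL_j^\eps)-\lambda_{j,k}^\eps|\le C\eps(1+|\lambda_{j,k}^\eps|).
\]

(ii) $H_\eps\to\cH$ in the norm resolvent sense along a sequence $\eps\to0$ if and only if $\eps^{-1}\dist(\cS_j(\eps),2\pi\mathbb Z)\to\infty$ along this sequence for every $j$.

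(iii) There is a set $\mathcal E\subset(0,1)$ such that $(0,\eta)\setminus\mathcal E$ has measure $O(\eta^{3/2})$ as $\eta\to0$, and $\delta_\eps\le C\eps^{1/2}$ for $\eps\in\mathcal E$.
\end{thm}

Thus in the setting of \cite{G20}, the spectrum of $H_\eps$ in a bounded interval consists, up to $O(\eps)$, of the eigenvalues of $\cH$ and the numbers $\lambda_{j,k}^\eps$, each of the latter counted twice.

The last theorem concerns potentials that violate \eqref{Hyp}.

\begin{thm}\label{ThmMixed}
(i) If $C_0^\infty(\Sigma\setminus\Gamma)$ is dense in $W_2^{1/2}(\Sigma)$, then $H_\eps$ converges in the strong resolvent sense to $-\Delta+W$ with the Dirichlet conditions $u^\pm=0$. For any $V$, this hypothesis holds for $V+c\mathbf 1_{[-1,1]}(t)$ for almost every $c\in\Real$.

(ii) Let $d=2$, $W=1+|x|^2$ and $U=0$. There is a smooth $V$ for which $(H_\eps-i)^{-1}$ has no strong limit as $\eps\to0$.
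\end{thm}

So some assumption on $\Gamma$ is necessary. We do not characterize all $V$ for which the strong limit exists.

\section{Preliminaries}

Let $J=\det(1-rL)$. Multiplication by $J^{1/2}$ maps $L^2$ of the tube $|r|<r_0$ unitarily onto $L^2(\Sigma\times(-r_0,r_0),ds\,dr)$. We always identify the two spaces in this way. The expression $-\Delta+W$ becomes
\begin{equation}\label{Flat}
 -\partial_r^2-\dv G\nabla+q,\qquad G=(1-rL)^{-2},\quad
 q=W+J^{-1/2}(\partial_r^2+\dv G\nabla)J^{1/2}.
\end{equation}
Here $q(s,0)=W+\frac14\kappa^2-\frac12\tr L^2$. Since $\partial_rJ^{1/2}=-\kappa/2$ at $r=0$, conditions \eqref{Trans} become
\begin{equation}\label{TransFlat}
 w^+=\theta w^-,\qquad \theta\partial_rw^+-\partial_rw^-=\mu w^-.
\end{equation}
Extend $G>0$ and $q$ smoothly to the cylinder $Z=\Sigma\times\Real$, independently of $r$ for large $|r|$. Let $A_\eps$ be the operator \eqref{Flat} plus $V_\eps$ in $L^2(Z)$, and let $\fa_\eps$ be its form. Let $A_0$ be the operator \eqref{Flat} on $W_2^2(Z\setminus\Sigma)$ with conditions \eqref{TransFlat}, or with $w^\pm=0$ in the non-resonant case. It is self-adjoint, and its graph norm is equivalent to the norm of $W_2^2(Z\setminus\Sigma)$.

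We use the norms
\[
 |f|_m=\|(1-\Delta_\Sigma)^{m/2}f\|_{L^2(\Sigma)},\qquad
 |f|_{m,\eps}=|(1-\eps^2\Delta_\Sigma)^{m/2}f|_0,\qquad
 \|u\|_m^2=\int_\Real|u(\cdot,r)|_m^2\,dr,
\]
and write $\|u\|=\|u\|_0$. Let $\mathsf p$ be the spectral projection of $1-\Delta_\Sigma$ for $[1,\eps^{-2}]$.

Let $\ft_s[y]=\int(|y'|^2+V(s,t)|y|^2)\,dt$. We consider this form on the space $\cX$ of functions with $y'\in L^2(\Real)$, normed by $\|y\|_\cX^2=\|y'\|^2+|y(-1)|^2$.

\begin{prop}\label{PropT}
Under \eqref{Hyp}, $N$ does not depend on $s$, and $\la h,\phi_j\ra=0$. There is $c>0$ such that
\[
 \ft_s[y]\ge c\,\|y-y(-1)h(s,\cdot)\|_\cX^2
\]
for all $s\in\Sigma$ and all $y\in W_2^1(\Real)$ orthogonal to $\phi_1(s,\cdot),\dots,\phi_N(s,\cdot)$.
\end{prop}

\begin{proof}
Since $W_2^1(\Real)$ is dense in $\cX$, the number $N$ is the negative index of $\ft_s$ on $\cX$. Hence it is the number of negative eigenvalues of the Neumann problem for $T(s)$ on $(-1,1)$. Moreover, $s\in\Gamma$ if and only if zero is a Neumann eigenvalue. These eigenvalues are simple and smooth in $s$, and $\Sigma$ is connected. So under \eqref{Hyp} each of them has a constant sign or vanishes identically, and $N$ is constant.

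For $y\in\cX$ we have $\ft_s(y,\phi_j)=-\omega_j^2\la y,\phi_j\ra$ and $\ft_s(y,h)=0$. Thus $\la h,\phi_j\ra=0$. By density, $\ft_s\ge0$ on $\cX_s=\{y\in\cX\colon\la y,\phi_j\ra=0\text{ for all }j\}$.

Suppose the inequality fails. Subtracting multiples of $h$, we find $s_n\to s$ and $y_n\in\cX_{s_n}$ with $\|y_n\|_\cX=1$ and $\ft_{s_n}[y_n]\to0$, and with $y_n(-1)=0$ in the resonant case. A subsequence converges weakly, and uniformly on $[-1,1]$, to some $y\in\cX_s$. Lower semicontinuity gives $\ft_s[y]=0$ and $\|y_n'\|\to\|y'\|$, so $y\ne0$. By the Cauchy--Schwarz inequality, $\ft_s(y,\cdot)$ vanishes on $\cX_s$. It also vanishes on each $\phi_j$, and hence on $\cX$. Therefore $y$ is a bounded solution of $-y''+Vy=0$. This is impossible in the non-resonant case, and it contradicts $y(-1)=0$ in the resonant case.
\end{proof}

A \emph{profile} is a function $\varphi(s,t)$, possibly depending on $\eps$, whose $s$-derivatives of every order are $O((1+|t|)^{-k})$ for every $k$, uniformly in $\eps$. The functions $\phi_j$ are profiles, and $R_j$ maps profiles to profiles. Moreover, the first two $t$-derivatives of $\phi_j$ and $R_j\varphi$ are profiles. This follows from the smooth dependence of simple eigenvalues on $s$, and from variation of constants for $|t|>1$, where $V=0$ and $\omega_j\ge c>0$.

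Define $[\varphi]\colon L^2(\Sigma)\to L^2(Z)$ by $[\varphi]f=\eps^{-1/2}\varphi(s,r/\eps)f(s)$. For every real $m$,
\begin{equation}\label{Prof}
\begin{gathered}
 \|[\varphi]f\|_m\le C|f|_m,\qquad |[\varphi]^*u|_m\le C\|u\|_m,\\
 |[\varphi]^*u|_m\le C\eps^{1/2}\sup_r\,(1+|r|/\eps)^{-1}|u(\cdot,r)|_m.
\end{gathered}
\end{equation}
The operators $\Phi_j=[\phi_j]$ are isometries with orthogonal ranges. Put $P=\sum_j\Phi_j\Phi_j^*$. Since $G(s,\eps t)=1+O(\eps|t|)$, we have
\begin{equation}\label{DefB}
 A_\eps\Phi_j=\Phi_j\ell_j+B_j,\qquad \ell_j=-\Delta_\Sigma-\eps^{-2}\omega_j^2,\qquad
 B_j=\sum\eps^{m-1}[\varphi]\mathsf D.
\end{equation}
The last sum is finite. In each term $m\in\{0,1,2\}$, $\varphi$ is a profile, and $\mathsf D$ is a fixed differential operator on $\Sigma$ of order at most $m$. In particular,
\begin{equation}\label{EstB}
 |(B_jg,u)|\le C\eps^{-1}|g|_{1,\eps}\,(\|u\|+\eps\|u\|_1).
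\end{equation}

For $v\in W_2^1(Z)$ with $Pv=0$ we put
\[
 \fe[v]=\int_Z\big(|\partial_rv|^2+\eps^{-2}V(s,r/\eps)|v|^2\big)\,ds\,dr+\|v\|_1^2,\qquad
 \hat v(s,r)=v(s,r\pm\eps)\ \text{ for }\pm r>0.
\]
Thus $\hat v$ is obtained from $v$ by cutting out the layer $|r|<\eps$.

\begin{lem}\label{LemV}
If $Pv=0$, then $\fa_\eps[v]\ge c\,\fe[v]-C\|v\|^2$. If in addition $\fe[v]\le1$, then
\begin{gather*}
 \|\hat v\|_{W_2^1(Z\setminus\Sigma)}\le C,\qquad \|v-M_\eps\hat v\|\le C\eps,\\
 |[\varphi]^*v|_0\le C\eps^{1/2},\qquad \int_{-\eps}^\eps|v(\cdot,r)|_{1/2}\,dr\le C\eps.
\end{gather*}
\end{lem}

\begin{proof}
Write $v=\alpha(s)h(s,r/\eps)+\tilde v$ with $\alpha=v(\cdot,-\eps)$. After scaling, Proposition~\ref{PropT} shows that the integral in $\fe[v]$ is non-negative and that
\begin{equation}\label{Vtilde}
 \|\partial_r\tilde v\|^2\le C\fe[v],\qquad |\tilde v(\cdot,r)|_0^2\le C(\eps+|r|)\,\fe[v].
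\end{equation}
For $|r|>\eps$ we have $\partial_rv=\partial_r\tilde v$. This gives the bound for $\hat v$. By the trace theorem, $|\alpha|_{1/2}^2\le C\fe[v]$ and $|\alpha|_0^2\le C\|v\|\,\fe[v]^{1/2}$. Hence
\[
 \eps^{-1}\int_{-\eps}^\eps|v(\cdot,r)|_0^2\,dr\le C\|v\|\,\fe[v]^{1/2}+C\eps\,\fe[v].
\]
This controls the term with $U$ and proves the lower bound for $\fa_\eps[v]$.

Now let $\fe[v]\le1$. We have $v-M_\eps\hat v=\tilde v(s,r)-M_\eps\tilde v(s,r\pm\eps)$. Its norm is $O(\eps)$, by the first bound in \eqref{Vtilde} outside the layer and by the second inside it. The estimate for $[\varphi]^*v$ follows from \eqref{Prof} and \eqref{Vtilde}. Finally, the splitting $v=\mathsf p(\alpha h)+\mathsf p\tilde v+(1-\mathsf p)v$ gives, for each $r$,
\[
 |v|_{1/2}\le C|\alpha|_{1/2}+\eps^{-1/2}|\tilde v|_0+\eps^{1/2}|v|_1.
\]
It remains to integrate over $|r|<\eps$.
\end{proof}

\section{Formal Asymptotics}

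We construct two kinds of approximate solutions and estimate their remainders.

\subsection{Bulk states}\label{SubLayer}
An estimate in operator norm has to hold for all $w\in\dom A_0$, and these functions have only two derivatives. We therefore smooth the data of the boundary layer and measure the remainder in a weak form.

\begin{lem}\label{LemTest}
For each $w\in\dom A_0$ with $\|w\|_{W_2^2(Z\setminus\Sigma)}\le1$ there is $y\in W_2^1(Z)$ such that
\begin{equation}\label{EstY}
 \|y-M_\eps w\|\le C\eps,\qquad |[\varphi]^*y|_{3/2}\le C\eps^{1/2},\qquad |\Phi_j^*y|_0\le C\eps^{3/2}
\end{equation}
for every profile $\varphi$ and every $j$, and
\begin{equation}\label{WeakY}
 |\fa_\eps(v,y)-(\hat v,A_0w)|\le C\eps\,\fe[v]^{1/2}\qquad\text{whenever }Pv=0.
\end{equation}
\end{lem}

\begin{proof}
By the trace theorem, $|w(\cdot,r)|_{3/2}+|\partial_rw(\cdot,r)|_{1/2}\le C$ for all $r$. Let $\beta^\pm=\partial_rw^\pm$ and $\beta_\eps^-=\mathsf p\beta^-$. Put $\beta_\eps^+=\theta^{-1}(\beta_\eps^-+\mu w^-)$ in the resonant case and $\beta_\eps^+=\mathsf p\beta^+$ otherwise. Then
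\begin{equation}\label{Beta}
 |\beta_\eps^\pm-\beta^\pm|_{-1/2}\le C\eps,\qquad |\beta_\eps^\pm|_{1/2}+\eps|\beta_\eps^\pm|_{3/2}\le C.
\end{equation}
Let $y_1$ solve
\[
 -\partial_t^2y_1+Vy_1=-Uhw^-\quad(|t|<1),\qquad \partial_ty_1(s,\pm1)=\beta_\eps^\pm(s).
\]
In the non-resonant case this problem is uniquely solvable. In the resonant case we take the solution of the Cauchy problem with $y_1=0$ and $\partial_ty_1=\beta_\eps^-$ at $t=-1$. Multiplying the equation by $h$ and integrating shows that it satisfies the condition at $t=1$. In both cases $y_1$ is a linear combination of $w^-$ and $\beta_\eps^\pm$ with coefficients smooth in $s$. So $|y_1(\cdot,t)|_{1/2}+\eps|y_1(\cdot,t)|_{3/2}\le C$. Define $y$ by
\begin{align*}
 y(s,r)&=w^-(s)h(s,r/\eps)+\eps y_1(s,r/\eps), && |r|<\eps,\\
 y(\cdot,r\pm\eps)&=w(\cdot,r)+\eps e^{-|r|(1-\Delta_\Sigma)^{1/2}}y_1(\cdot,\pm1), && \pm r>0.
\end{align*}
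The traces match at $r=\pm\eps$, so $y\in W_2^1(Z)$. The last term is $O(\eps)$ in $W_2^1(Z\setminus\Sigma)$. Moreover,
\[
 |y(\cdot,r)|_{3/2}\le C,\qquad |y(\cdot,r)-w^-h(\cdot,r/\eps)|_0\le C(\eps+|r|).
\]
These bounds, \eqref{Prof} and $\la h,\phi_j\ra=0$ give the last two estimates in \eqref{EstY}. The first one holds because $y$ and $M_\eps w$ both equal $w^-h+O(\eps)$ in the layer, while outside it $y$ is, up to $O(\eps)$, a shift of $w$ by $\eps$.

Let $\fe[v]\le1$. The shift by $\eps$ changes $G$ and $q$ by $O(\eps)$. So by Lemma~\ref{LemV} and Green's formula, the part of $\fa_\eps(v,y)$ over $|r|>\eps$ equals
\[
 (\hat v,A_0w)+(\hat v^-,\beta^-)-(\hat v^+,\beta^+)+O(\eps).
\]
In the layer, $-\partial_r^2y+V_\eps y=Uy_1$. Integration by parts in $r$ shows that the remaining part equals
\[
 (\hat v^+,\beta_\eps^+)-(\hat v^-,\beta_\eps^-)
 +\int_{|r|<\eps}\big(Uv\bar y_1+G\nabla v\cdot\nabla\bar y+qv\bar y\big)\,ds\,dr.
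\]
The integral is at most $C\int_{-\eps}^\eps|v|_{1/2}(|y_1|_0+|y|_{3/2})\,dr\le C\eps$. The boundary terms cancel up to $O(\eps)$, by \eqref{Beta} and $|\hat v^\pm|_{1/2}\le C$.
\end{proof}

\subsection{Surface quasimodes}
From now on we write $\cL_j$ for $\cL_j^\eps$. Let $E_j$ be its spectral projection for $(-\infty,\eps^{-2}]$. The range of $E_j$ is finite-dimensional and consists of smooth functions.

\begin{lem}\label{LemL}
For each integer $m\ge-1$,
\begin{align}
 |(\cL_j-\ell_j)f|_{m,\eps}&\le C\eps^{-1}|f|_{m+2,\eps},\label{L1}\\
 |f|_{m,\eps}&\le C|f|_0\qquad\text{if }f\in\ran E_j,\label{L2}\\
 (\cL_jg,g)&\ge c\eps^{-2}|g|_{1,\eps}^2\qquad\text{if }E_jg=0.\label{L3}
\end{align}
\end{lem}

\begin{proof}
By the spectral theorem,
\begin{equation}\label{EstPi}
 |\Pi f|_{m+1,\eps}\le\eps^{-1/2}|f|_{m,\eps},\qquad |(1-\Pi)f|_{m,\eps}\le\eps|f|_{m+2,\eps}.
\end{equation}
Also $|b_j^*R_jb_jf|_{m,\eps}\le C|f|_{m+4,\eps}$ for all integers $m$. This gives \eqref{L1} for the last term of \eqref{DefL}, and for the other terms it is clear. From \eqref{L1} we obtain
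\[
 \eps^2(\cL_jf,f)\ge\tfrac12|f|_{1,\eps}^2-C|f|_0^2,\qquad
 |f|_{m+2,\eps}\le C\big(|\eps^2\cL_jf|_{m,\eps}+|f|_{m,\eps}\big).
\]
The first inequality and $\eps^2(\cL_jg,g)\ge|g|_0^2$ give \eqref{L3}. The first inequality also shows that $\eps^2\cL_j$ is uniformly bounded on $\ran E_j$. Then \eqref{L2} follows from the second by induction.
\end{proof}

\begin{lem}\label{LemK}
There are linear maps $K_j\colon\ran E_j\to\dom A_\eps$ such that
\[
 \|K_j-\Phi_j\|\le C\eps,\qquad \|A_\eps K_j-K_j\cL_j\|\le C\eps\qquad\text{on }\ran E_j.
\]
The $W_2^1$-norm of $K_jf$ over $|r|>r_0/4$ is at most $C\eps|f|_0$.
\end{lem}

\begin{proof}
We drop the index $j$. Let $\cO^k$ be the class of finite sums of operators $\eps^{k+m}[\varphi]\mathsf D$, where $m\ge0$ and $\mathsf D$ has order at most $m$. Define $\cO_\Sigma^k$ in the same way, with $[\varphi]$ replaced by a function bounded in $C^\infty(\Sigma)$. By \eqref{L2}, operators of either class are $O(\eps^k)$ on $\ran E$. We let $R$ act on $\cO^k$ by $R[\varphi]=[R\varphi]$. Then
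\[
 A_\eps(\eps^2RX)=(1-\Phi\Phi^*)X+A'(\eps^2RX),\qquad
 A'=-\dv G\nabla+q+\eps^{-1}U-\eps^{-2}\omega^2.
\]
By \eqref{DefB}, $B\in\cO^{-1}$. Put $\widetilde\cL=\ell+\Phi^*B-\eps^2B^*RB$, so that $\widetilde\cL-\ell\in\cO_\Sigma^{-1}$. We claim that
\begin{equation}\label{Gain}
 X\in\cO^k\quad\Longrightarrow\quad A'X-X\widetilde\cL\in\cO^{k-1}.
\end{equation}
Indeed, $(A'-\ell)X$ and $X(\widetilde\cL-\ell)$ belong to $\cO^{k-1}$. So does $\ell X-X\ell$, because the commutators of $\varphi\mathsf D$ with $\Delta_\Sigma$ and with $\omega^2$ have orders at most $m+1$ and $m-1$, respectively.

Let $X_1=-\eps^2RB\in\cO^1$. Then
\[
 \Xi:=A_\eps(\Phi+X_1)-(\Phi+X_1)\widetilde\cL=\eps^2\Phi B^*RB+A'X_1-X_1\widetilde\cL\in\cO^0.
\]
Since $\Phi^*X_1=0$ and $A'\Phi=\Phi\ell+B$, we have $\Phi^*\Xi=\eps^2B^*RB+B^*X_1=0$. Put $X_2=-\eps^2R\Xi\in\cO^2$ and $K=\Phi+X_1+X_2$. By \eqref{Gain},
\[
 A_\eps K-K\widetilde\cL=A'X_2-X_2\widetilde\cL\in\cO^1.
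\]

It remains to compare $\widetilde\cL$ with $\cL$. Use $G(s,\eps t)=1+2\eps tL+3\eps^2t^2L^2+O(\eps^3|t|^3)$, $q(s,\eps t)=q(s,0)+O(\eps|t|)$ and $\la\nabla\phi,\phi\ra=0$. These give that $\ell+\Phi^*B=\Phi^*A_\eps\Phi$ agrees with the first four terms of \eqref{DefL} modulo $\cO_\Sigma^1$. They also give that $\eps B$ agrees modulo $\cO^1$ with $f\mapsto\eps^{-1/2}(bf)(s,r/\eps)$. Hence $\eps^2B^*RB-b^*Rb\in\cO_\Sigma^1$. By \eqref{EstPi}, inserting the factors $\Pi$ costs at most $C\eps|f|_{m+6,\eps}$ in the norm $|\cdot|_{m,\eps}$. Thus $|(\widetilde\cL-\cL)f|_{m,\eps}\le C\eps|f|_0$ on $\ran E$ for each $m$, and the two estimates follow. The last assertion follows from the decay of the profiles and their $t$-derivatives.
\end{proof}

\section{Proof of Main Results}

We first work on the cylinder. Fix a non-real $z$ and $F\in L^2(Z)$ with $\|F\|\le1$, and put
\[
 u=(A_\eps-z)^{-1}F,\qquad f_j=\Phi_j^*u,\qquad v=u-Pu.
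\]
The next lemma says that the surface components $f_j$ oscillate rapidly, while $v$ has bounded energy.

\begin{lem}\label{LemApriori}
We have $\fe[v]\le C$, and $|f_j|_m\le C\eps^{-m}$ for $-\frac32\le m\le1$.
\end{lem}

\begin{proof}
Clearly $\|u\|\le C$. Since $V_\eps\ge-C\eps^{-2}$, also $\|u\|_1\le C\eps^{-1}$. This gives the bounds for $m=0$ and $m=1$. Applying $\Phi_j^*$ to the equation for $u$ yields
\begin{equation}\label{EqF}
 (\ell_j-z)f_j+B_j^*u=\Phi_j^*F,
\end{equation}
that is, $\omega_j^2f_j=\eps^2(-\Delta_\Sigma f_j-zf_j+B_j^*u-\Phi_j^*F)$. By \eqref{Prof} and \eqref{DefB}, $|B_j^*u|_{-1}\le C\eps^{-1}$. Hence $|f_j|_{-1}\le C\eps$, and then \eqref{DefB} gives $\|B_jf_j\|_{-1}\le C$. Therefore
\[
 \fa_\eps[v]=(F+zu,v)-\sum_j(B_jf_j,v)\le C+C\|v\|_1,
\]
and Lemma~\ref{LemV} yields $\fe[v]\le C$.

Now $[\varphi]^*u=\sum_k\la\phi_k,\varphi\ra f_k+[\varphi]^*v$, so $|[\varphi]^*u|_{-1}\le C\eps^{1/2}$. This improves the bound for $B_j^*u$ to $|B_j^*u|_{-1}\le C\eps^{-1/2}$. Since $|\Delta_\Sigma f_j|_{-3/2}\le|f_j|_{1/2}\le C\eps^{-1/2}$, equation \eqref{EqF} gives $|f_j|_{-3/2}\le C\eps^{3/2}$. The other values of $m$ follow by interpolation.
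\end{proof}

\begin{lem}\label{LemCyl}
We have $v=M_\eps(A_0-z)^{-1}M_\eps F+O(\eps)$ in $L^2(Z)$ and $f_j=(\cL_j-z)^{-1}\Phi_j^*F+O(\eps)$ in $L^2(\Sigma)$, uniformly in $F$.
\end{lem}

\begin{proof}
Take $w$ and $y$ as in Lemma~\ref{LemTest}, and put $\eta_j=\Phi_j^*y$. Testing the equation for $u$ with $y-Py$ gives
\begin{equation}\label{Tested}
 (F,y-Py)=\fa_\eps(v,y)-z(v,y)+\sum_j\big\{(B_jf_j,y)-(Pu,B_j\eta_j)-(v,B_j\eta_j)\big\},
\end{equation}
because the terms containing $\ell_j$ cancel. By \eqref{DefB}, \eqref{EstY} and Lemma~\ref{LemApriori}, the first two terms in braces are bounded by
\[
 C\eps^{1/2}\sum_k\sum_{m=0}^2\eps^{m-1}|f_k|_{m-3/2}\le C\eps.
\]
By Lemma~\ref{LemV} and \eqref{EstY}, the third is bounded by
\[
 C\big(\eps^{-1/2}|\eta_j|_0+\eps^{1/2}|\eta_j|_1+\eps\|v\|_1|\eta_j|_1\big)\le C\eps.
\]
Next, $y-Py=M_\eps w+O(\eps)$. Also $(v,y)=(M_\eps^2\hat v,w)+O(\eps)=(\hat v,w)+O(\eps)$, since $|\hat v(\cdot,r)|_0$ and $|w(\cdot,r)|_0$ are bounded and $M_\eps=1$ outside the layer. By \eqref{WeakY}, identity \eqref{Tested} becomes
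\[
 (M_\eps F,w)=(\hat v,(A_0-\bar z)w)+O(\eps).
\]
As $w$ is arbitrary, $\hat v=(A_0-z)^{-1}M_\eps F+O(\eps)$. The first assertion now follows from Lemma~\ref{LemV}.

Let $g\in\ran E_j$ with $|g|_0\le1$. Test the equation for $u$ with $K_j(\cL_j-\bar z)^{-1}g$. Lemma~\ref{LemK} gives $(\Phi_j^*F,(\cL_j-\bar z)^{-1}g)=(f_j,g)+O(\eps)$. This is the second assertion on $\ran E_j$. On the orthogonal complement, $(\cL_j-z)^{-1}=O(\eps^2)$, so it remains to estimate $g_j=(1-E_j)f_j$. By \eqref{L3}, \eqref{L1}, \eqref{EqF} and \eqref{EstB},
\[
 c\eps^{-2}|g_j|_{1,\eps}^2\le(\cL_jf_j,g_j)\le|(\ell_jf_j,g_j)|+C\eps^{-1}|g_j|_{1,\eps}\le C\eps^{-1}|g_j|_{1,\eps}.
\]
Hence $|g_j|_0\le C\eps$.
\end{proof}

Fix a smooth function $\chi(r)$ with values in $[0,1]$, equal to $1$ for $|r|\le r_0/2$ and supported in $|r|<r_0$, such that $\tilde\chi=(1-\chi^2)^{1/2}$ is smooth. Since $J=1+O(r)$ and $\phi_j$ decays, $\chi\Phi_j=\Phi_j^\eps+O(\eps)$ under our identification. We denote the form of $H_0$ by $\fh_0$.

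\subsection{Proof of Theorem~\ref{ThmRes}}
Let $F\in L^2(\Real^d)$ with $\|F\|\le1$. Put $w=(\cH-z)^{-1}M_\eps F$ and $F_1=\chi F+[-\Delta,\chi]w$. Then $\|F_1\|\le C$ and $(A_0-z)\chi w=M_\eps F_1$. By Lemma~\ref{LemCyl},
\[
 \xi:=(A_\eps-z)^{-1}F_1-\chi w=(M_\eps-1)w+\sum_j\Phi_j(\cL_j-z)^{-1}\Phi_j^*F_1+O(\eps).
\]
For $|r|>r_0/4$, the function $\xi$ solves the homogeneous equation and has $L^2$-norm $O(\eps)$. Interior elliptic estimates give $\|[-\Delta,\chi]\xi\|\le C\eps$. The function $w+\chi\xi$ belongs to $\dom H_\eps$, and
\[
 (H_\eps-z)(w+\chi\xi)=F+[-\Delta,\chi]\xi.
\]
So $(H_\eps-z)^{-1}F=w+\chi\xi+O(\eps)$. Since $\Phi_j^*F_1=(\Phi_j^\eps)^*F+O(\eps)$, this is \eqref{Main}. \qed

\subsection{Proof of Theorem~\ref{ThmConv}}
The operators $M_\eps-1$ and $(\Phi_j^\eps)^*$ are uniformly bounded and tend to zero on functions vanishing near $\Sigma$. So they tend to zero strongly, and (i) follows from \eqref{Main}.

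By the trace theorem, $(M_\eps-1)(\cH-z)^{-1}$ and $(\cH-z)^{-1}(M_\eps-1)$ are $O(\eps^{1/2})$. They vanish if $\Gamma=\emptyset$ or $V=0$. Also $(\Phi_j^\eps)^*\Phi_k^\eps=\delta_{jk}+O(\eps)$. This proves (ii).

Let $N\ge1$. The eigenvalue $\lambda_n(\cL_1^\eps)$ is continuous in $\eps$. It tends to $+\infty$ as $n\to\infty$, and by \eqref{L1} it tends to $-\infty$ as $\eps\to0$ with $n$ fixed. Hence $\Re z\in\sigma(\cL_1^\eps)$ for arbitrarily small $\eps$, and (iii) follows from (ii). \qed

\subsection{Proof of Theorem~\ref{ThmEig}}
Let $E_0$ be the spectral projection of $\cH$ for $(-\infty,\Lambda']$, where $\Lambda'\ge\Lambda+1$ will be chosen below. On the finite-dimensional space $\ran E_0$ put $K_0=(H_\eps-i)^{-1}M_\eps(\cH-i)$.

For $g\in\ran E_0$ with $\|g\|\le1$ we have $|M_\eps g-g^-h|_0\le C(\eps+|r|)$ near $\Sigma$, and so $(\Phi_j^\eps)^*M_\eps g=O(\eps)$. By duality and the trace theorem, $(\cH-i)^{-1}(M_\eps^2-1)g=O(\eps)$. Thus Theorem~\ref{ThmRes} gives $K_0=M_\eps+O(\eps)$. Consequently, on $\ran E_0$,
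\[
 H_\eps K_0-K_0\cH=(M_\eps-K_0)(\cH-i)=O(\eps),\qquad K_0=1+O(\eps^{1/2}).
\]
On $\mathcal Y=\bigoplus_{j=0}^N\ran E_j$ define $X(w,f_1,\dots,f_N)=K_0w+\sum_j\chi K_jf_j$. By the above and Lemma~\ref{LemK},
\begin{equation}\label{EstX}
 \|H_\eps X-X\widehat H_\eps\|\le C\eps,\qquad \|X^*X-1\|\le C\eps^{1/2}\qquad\text{on }\mathcal Y.
\end{equation}

We claim that, for a suitable $\Lambda'$ and all small $\eps$,
\begin{equation}\label{Complete}
 (H_\eps u,u)\ge(\Lambda+1)\|u\|^2\qquad\text{for all }u\in\dom H_\eps\text{ with }u\perp\ran X.
\end{equation}
Suppose that $\|u\|=1$, $u\perp\ran X$ and $(H_\eps u,u)<\Lambda+1$. The constants in the following argument do not depend on $\Lambda'$. Put $u_1=\chi u$, $f_j=\Phi_j^*u_1$, $g_j=(1-E_j)f_j$ and $v=u_1-Pu_1$. The IMS localization formula gives $\fa_\eps[u_1]+\fh_0[\tilde\chi u]\le C$. Hence $\|u_1\|_1\le C\eps^{-1}$ and $|f_j|_{1,\eps}\le C$. Since $u_1\perp K_j\ran E_j$, Lemma~\ref{LemK} and \eqref{L2} give $|E_jf_j|_{1,\eps}\le C\eps$. By \eqref{DefB},
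\[
 \fa_\eps[u_1]=\fa_\eps[v]+\sum_j\big\{(\ell_jf_j,f_j)+\Re(B_jf_j,u_1+v)\big\}.
\]
Let $x_j=\eps^{-1}|g_j|_{1,\eps}$. By \eqref{L1}, \eqref{EstB} and \eqref{L3}, the expression in braces is at least
\[
 (\cL_jf_j,f_j)-C\eps^{-1}|f_j|_{1,\eps}\ge cx_j^2-Cx_j-C.
\]
With Lemma~\ref{LemV} we conclude that $\fe[v]$, $x_j$ and $\fh_0[\tilde\chi u]$ are bounded. In particular $\|Pu_1\|\le C\eps$, and therefore
\[
 u=\chi\hat v+\tilde\chi^2u+O(\eps^{1/2}).
\]
The function $\chi\hat v+\tilde\chi^2u$ is bounded in $W_2^1(\Real^d\setminus\Sigma)$ and in $L^2(|W|\,dx)$. Since $W\to+\infty$, it lies in a fixed compact subset of $L^2(\Real^d)$. Choose $\Lambda'$ so that $\|(1-E_0)\psi\|\le\frac12$ for all $\psi$ in this set. Then $\|E_0u\|\ge\frac13$ for small $\eps$. This contradicts $u\perp K_0\ran E_0$, because $K_0\to1$. So \eqref{Complete} holds.

Let $H'$ and $H''$ be the compressions of $H_\eps$ to $\ran X$ and to its orthogonal complement. By \eqref{EstX} and \eqref{Complete}, $\|H_\eps-H'\oplus H''\|\le C\eps$ and $H''\ge\Lambda+1$. Write $X=YS$, where $S=(X^*X)^{1/2}$ and $Y\colon\mathcal Y\to\ran X$ is unitary. Then $\|Y^*H'YS-S\widehat H_\eps\|\le C\eps$. Adding the adjoint, we see that $D=Y^*H'Y-\widehat H_\eps|_{\mathcal Y}$ satisfies $\|DS+SD\|\le C\eps$. Since $\|S-1\|\le\frac12$, it follows that $\|D\|\le C\eps$. Finally, $\widehat H_\eps\ge\Lambda+1$ on $\mathcal Y^\perp$. The min-max principle now gives (i).

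By \eqref{L1} with $m=-1$, the operator $\eps^2\cL_j$ lies between the two operators $-(1\pm C\eps)\eps^2\Delta_\Sigma-\omega_j^2\pm C\eps$. So (ii) follows from (i) and the semiclassical Weyl law on $\Sigma$.

The same bounds show that, for fixed $n$ and small $\eps$, we have $\lambda_n(\widehat H_\eps)=\lambda_n(\cL_1)<0$ in the situation of (iii). Put
\[
 S_\eps=-\Delta_\Sigma+\eps^{-1}(p_1-\min p_1)+q_1-\la R_1U\phi_1,U\phi_1\ra.
\]
Here $\nabla\phi_1=0$. Using $|(1-\Pi)f|_0\le\eps^{3/2}|f|_1$ and $|\Pi f|_2\le\eps^{-3/2}|f|_1$, we see that the forms of $\cL_1+\eps^{-2}\omega_1^2-\eps^{-1}\min p_1$ and $S_\eps$ differ by at most
\[
 C\eps|f|_1^2\le C\eps((S_\eps+C)f,f).
\]
Thus their $n$th eigenvalues differ by at most $C\eps(\lambda_n(S_\eps)+C)$. Test functions supported in a ball of radius $\eps^{1/4}$ about a minimum point of $p_1$ give $\lambda_n(S_\eps)=O(\eps^{-1/2})$. If $p_1$ is constant, then $\lambda_n(S_\eps)=O(1)$. This proves (iii). \qed

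\subsection{Proof of Theorem~\ref{ThmPlane}}
We drop the index $j$, except in $G_j$, $q_j$ and $c_j$. Let $\cL'$ be the operator \eqref{DefL} with the last term replaced by $-c_j$. The operators $(1-\sigma)\cL'+\sigma\cL$, $0\le\sigma\le1$, all satisfy \eqref{L1} and \eqref{L2}. Let $f$ be a normalized eigenfunction of one of them, with an eigenvalue in $[-3\eps^{-1},3\eps^{-1}]$. Then $|f|_{4,\eps}\le C$, and $\eps^2f''=-\omega^2f+O(\eps)$ in $L^2$. By \eqref{EstPi},
\[
 b\Pi f=\psi f-2\eps(\partial_s\phi)f'+O(\eps).
\]
In $(Rb\Pi f,b\Pi f)$, the mixed term is a smooth multiple of $\eps(|f|^2)'$, so its integral is $O(\eps)$. After integration by parts, $\eps^2|f'|^2$ may be replaced by $\omega^2|f|^2$ with the same error. Hence $((\cL-\cL')f,f)=O(\eps)$. By the Hellmann--Feynman formula in $\sigma$,
\begin{equation}\label{LLp}
 |\lambda_n(\cL)-\lambda_n(\cL')|\le C\eps\quad\text{if one of these eigenvalues lies in }[-2\eps^{-1},2\eps^{-1}].
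\end{equation}

Let $|\lambda|\le2\eps^{-1}$ and $\rho=\omega^2-\eps p-\eps^2(q_j-c_j-\lambda)$. Then $\cL'-\lambda=-\partial_sG_j\partial_s-\eps^{-2}\rho$. So $\lambda_n(\cL')-\lambda$ has the sign of $\zeta_n-\eps^{-2}$, where $\zeta_n$ is the $n$th eigenvalue of the problem $-(G_jf')'=\zeta\rho f$ on $\Sigma$. Make the Liouville substitution $dx=(\rho/G_j)^{1/2}ds$, $y=mf$, with $m=(G_j\rho)^{1/4}$. The problem becomes
\[
 -y_{xx}+Qy=\zeta y,\qquad Q=m_{xx}/m,
\]
on a circle of length $X=\int_\Sigma(\rho/G_j)^{1/2}ds$. The potential $Q$ is bounded in $C^1$, uniformly in $\eps$ and $\lambda$. Let $\bar Q$ be its mean value. The classical asymptotics of periodic eigenvalues \cite[Ch.~4]{Ea} give, uniformly,
\[
 \zeta_n=(2\pi k/X)^2+\bar Q+O((k+1)^{-1}),\qquad k=\lfloor n/2\rfloor.
\]
We have $X\bar Q=\int(m_x/m)^2dx=\int_\Sigma(\omega')^2/(4\omega^3)\,ds+O(\eps)$. Expanding $X$ in $\lambda$, we find
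\[
 \Theta:=X(\eps^{-2}-\bar Q)^{1/2}=\cS(\eps)+\eps\tau\lambda+O(\eps^2(1+|\lambda|)).
\]
Therefore
\[
 \zeta_n-\eps^{-2}=\eps\tau X^{-2}(2\pi k+\Theta)\big(\lambda_k^\eps-\lambda+O(\eps(1+|\lambda|))\big)+O((k+1)^{-1}).
\]
The factor in front of the large bracket is bounded below by a positive constant. The last term is $O(\eps)$ unless $2\pi k<\cS(\eps)/2$, and in that case $\lambda_k^\eps-\lambda\le-c\eps^{-2}$. So $\lambda_n(\cL')-\lambda$ and $\lambda_k^\eps-\lambda$ have the same sign whenever $|\lambda_k^\eps-\lambda|>C\eps(1+|\lambda|)$. If $|\lambda_k^\eps|\le\eps^{-1}$, take $\lambda=\lambda_k^\eps\pm2C\eps(1+|\lambda_k^\eps|)$. If $|\lambda_n(\cL)|\le\eps^{-1}$, take $\lambda=\lambda_n(\cL')$. In both cases \eqref{LLp} gives (i).

Since $\min_k|\lambda_{j,k}^\eps|=(\eps\tau_j)^{-1}\dist(\cS_j(\eps),2\pi\mathbb Z)$, part (ii) follows from (i) and Theorem~\ref{ThmConv}(ii). Let $\mathcal E$ consist of the small $\eps$ with $\dist(\cS_j(\eps),2\pi\mathbb Z)\ge\eps^{1/2}$ for all $j$. The same two results give $\delta_\eps\le C\eps^{1/2}$ on $\mathcal E$. As $\cS_j'(\eps)\sim-\eps^{-2}\int_\Sigma\omega_j\,ds$, the interval excluded by $j$ and $k$ is located at $\eps\asymp k^{-1}$ and has length $O(k^{-5/2})$. Summing over $k\ge c/\eta$ proves (iii). \qed

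\subsection{Proof of Theorem~\ref{ThmMixed}}
(i) Let $\cH_D$ be the Dirichlet operator. The map $w\mapsto(\partial_\nu w^-,\partial_\nu w^+)$ takes $\dom\cH_D$ continuously onto $W_2^{1/2}(\Sigma)^2$. Its kernel is the closure of the functions vanishing near $\Sigma$. So a core of $\cH_D$ is formed by the functions
\[
 w=w_0+r\chi(r)\beta^\pm(s)\quad(\pm r>0),
\]
where $w_0\in\dom H_0$ vanishes near $\Sigma$ and $\beta^\pm\in C_0^\infty(\Sigma\setminus\Gamma)$. For $s\notin\Gamma$, let $Y(s,t)$ be the solution of $-\partial_t^2Y+VY=0$ on $\Real$ with $\partial_tY(s,\pm1)=\beta^\pm(s)$. Extend it by zero to $s\in\Gamma$, and put $w_\eps=w_0+\eps\chi(r)Y(s,r/\eps)\in\dom H_\eps$. Outside the layer, $w_\eps-w=O(\eps)$ in $C^2$. Inside it, $w_\eps$ and $H_\eps w_\eps$ are uniformly bounded. Thus $w_\eps\to w$ and $H_\eps w_\eps\to\cH_Dw$ in $L^2$, which implies strong resolvent convergence.

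Adding $c\mathbf 1_{[-1,1]}$ to $V$ shifts the Neumann eigenvalues from the proof of Proposition~\ref{PropT} by $c$. By Sard's theorem, for almost every $c$ the resonance set is empty or a smooth closed submanifold of codimension one in $\Sigma$. The density hypothesis then holds by \cite[Ch.~1, Theorem~11.1]{LM}, which states that $C_0^\infty$ is dense in $W_2^{1/2}$ of a smooth bounded domain.

\smallskip
(ii) Fix a smooth $V_0(t)\ge0$, supported in $[-1,1]$, with integral $1$. For $a\in C^\infty(\Sigma)$ put $H_\eps(a)=H_0-\eps^{-2}a(s)V_0(r/\eps)$. For smooth $a,b\ge0$, let $\cH_{a,b}$ be the operator of the form $\fh_0[u]-\int_\Sigma b|u|^2\,ds$ on
\[
 \mathcal Q_a=\{u\in\dom\fh_0\colon au=0\text{ on }\Sigma\}.
\]
Let $F>0$ be the normalized ground state of $H_0$, with eigenvalue $e\ge1$. For a self-adjoint operator $H$ put $\varrho(H)=\|(H-i)^{-1}F-(e-i)^{-1}F\|$.

\emph{Step 1. There are real numbers $g_\eps\to1$ with $\varrho(H_\eps(g_\eps a+\eps b))\to\varrho(\cH_{a,b})$.}
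For $\Im g\ge0$ put $u_\eps(g)=(H_\eps(ga+\eps b)-i)^{-1}F$, and let $\mathfrak m_\eps[u]=\eps^{-2}\int aV_0(r/\eps)|u|^2dx$. Then
\begin{equation}\label{ImPart}
 \|u_\eps(g)\|^2+\Im g\cdot\mathfrak m_\eps[u_\eps(g)]=\Im(u_\eps(g),F).
\end{equation}
So $u_\eps$ is bounded and holomorphic in the upper half-plane, and continuous up to the real axis. At $g=i$, identity \eqref{ImPart} bounds $\mathfrak m_\eps[u_\eps(i)]$. The real part of the tested equation and the trace inequality then bound $\fh_0[u_\eps(i)]$. Hence every weak limit point of $u_\eps(i)$ in $\dom\fh_0$ lies in $\mathcal Q_a$. For $\varphi\in\mathcal Q_a$ we have
\[
 \mathfrak m_\eps[\varphi]\le C\int_{|r|<\eps}|\partial_r\varphi|^2dx\to0,
\]
so we may pass to the limit in the equation tested with $\varphi$. This gives $u_\eps(i)\to u_*:=(\cH_{a,b}-i)^{-1}F$ in $L^2$. By \eqref{ImPart} and the Poisson formula,
\[
 \int_\Real\frac{\|u_\eps(g)-u_*\|^2}{\pi(1+g^2)}\,dg
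 =\Im(u_\eps(i),F)-2\Re(u_\eps(i),u_*)+\|u_*\|^2\to0,
\]
because $\Im(u_*,F)=\|u_*\|^2$. So we can choose $g_\eps\to1$ with $u_\eps(g_\eps)\to u_*$.

\emph{Step 2.} For a small $\eta>0$, let $\mathcal A$ be the set of smooth $a\ge0$ for which some $\varphi\in C_0^\infty(\Real^2\setminus\supp a)$ satisfies $\fh_0[F-\varphi]<\eta^2$. This set contains $0$. Let $a\in\mathcal A$. The function $u_a=e\cH_{a,0}^{-1}F$ is the $\fh_0$-orthogonal projection of $F$ onto $\mathcal Q_a$, so $\fh_0[F-u_a]<\eta^2$. From $(\cH_{a,0}-i)u_a=(e-i)F+i(F-u_a)$ we get
\[
 \varrho(\cH_{a,0})\le2\eta.
\]

Put $c_0=\frac12\min_\Sigma F$. By the trace theorem, the subsets $\supp a$ and $\{u_a\le c_0\}$ of $\Sigma$ have measure $O(\eta^2)$. Take a point of $\Sigma$ outside both sets. The function $u_a$ is continuous near it, and points have zero capacity in the plane. So there is a smooth $b\ge0$, $b\ne0$, supported in a short arc about this point, such that $u_a>c_0$ on $\supp b$ and $a+b\in\mathcal A$. Multiply $b$ by a positive constant so that the lowest eigenvalue of $\cH_{a,b}$ is zero. Let $\psi\ge0$ be a corresponding normalized eigenfunction. Then
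\[
 \fh_0(\psi,\varphi)=\int_\Sigma b\psi\bar\varphi\,ds\qquad\text{for all }\varphi\in\mathcal Q_a.
\]
The choice $\varphi=u_a$ gives $e(\psi,F)\ge c_0\int_\Sigma b\psi\,ds$. The choice $\varphi=\cH_{a,0}^{-1}\psi$ gives $1\le C\int_\Sigma b\psi\,ds$. Indeed, $\cH_{a,0}^{-1}\psi\le(1-\Delta)^{-1}\psi\le C$, by the maximum principle and the embedding $W_2^2(\Real^2)\subset L^\infty$. Thus $(\psi,F)\ge c_1>0$, where $c_1$ does not depend on $a$, $b$ or $\eta$. Taking the scalar product with $\psi$, we obtain
\[
 \varrho(\cH_{a,b})\ge|i-(e-i)^{-1}|\,c_1\ge c_1/2.
\]

\emph{Step 3.} Fix $\eta<c_1/16$, and let $\overline{\mathcal A}$ be the closure of $\mathcal A$ in $C^\infty(\Sigma)$. For each $n\ge1$ consider the sets
\begin{gather*}
 \{a\in\overline{\mathcal A}\colon\varrho(H_\eps(a))<c_1/4\text{ for some }\eps<1/n\},\\
 \{a\in\overline{\mathcal A}\colon\varrho(H_\eps(a))>c_1/3\text{ for some }\eps<1/n\}.
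\end{gather*}
They are open. They are also dense, by Steps 1 and 2, because the functions $g_\eps a$ and $g_\eps a+\eps b$ belong to $\mathcal A$ and tend to $a$. By Baire's theorem, some $a$ lies in all these sets. For $V=-aV_0$, the family $(H_\eps-i)^{-1}F$ has no limit. \qed

\begin{thebibliography}{99}

\bibitem{AGS}
Antoine, J.-P., Gesztesy, F., Shabani, J. Exactly solvable models of sphere interactions in quantum mechanics. J. Phys. A, 1987, 20, 3687.

\bibitem{BEHL}
Behrndt, J., Exner, P., Holzmann, M., Lotoreichik, V. Approximation of Schr\"odinger operators with $\delta$-interactions supported on hypersurfaces. Math. Nachr., 2017, 290, 1215--1248.

\bibitem{GH10}
Golovaty, Yu., Hryniv, R. On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like potentials. J. Phys. A, 2010, 43, 155204; corrigendum, 2011, 44, 049802.

\bibitem{G12}
Golovaty, Yu. Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials: norm resolvent convergence and solvable models. Methods Funct. Anal. Topology, 2012, 18, 243--255.

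\bibitem{GH13}
Golovaty, Yu., Hryniv, R. Norm resolvent convergence of singularly scaled Schr\"odinger operators and $\delta'$-potentials. Proc. Roy. Soc. Edinburgh Sect. A, 2013, 143, 791--816.

\bibitem{GH25}
Golovaty, Yu., Hryniv, R. On negative eigenvalues of 1D Schr\"odinger operators with $\delta'$-like potentials. arXiv:2504.14934, 2025.

\bibitem{G20}
Golovaty, Yu. 2D Schr\"odinger operators with singular potentials concentrated near curves. arXiv:2007.10761, 2020.

\bibitem{WT}
Wachsmuth, J., Teufel, S. Effective Hamiltonians for constrained quantum systems. Mem. Amer. Math. Soc., 2014, 230; arXiv:0907.0351.

\bibitem{LT}
Lampart, J., Teufel, S. The adiabatic limit of Schr\"odinger operators on fibre bundles. Math. Ann., 2017, 367, 1647--1683.

\bibitem{EY}
Exner, P., Yoshitomi, K. Asymptotics of eigenvalues of the Schr\"odinger operator with a strong $\delta$-interaction on a loop. J. Geom. Phys., 2002, 41, 344--358.

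\bibitem{NPT}
Nazarov, S. A., Popoff, N., Taskinen, J. Plummeting and blinking eigenvalues of the Robin Laplacian in a cuspidal domain. Proc. Roy. Soc. Edinburgh Sect. A, 2020, 150.

\bibitem{SW}
Simon, B., Wolff, T. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. Comm. Pure Appl. Math., 1986, 39, 75--90.

\bibitem{Si}
Simon, B. Operators with singular continuous spectrum: I. General operators. Ann. of Math., 1995, 141, 131--145.

\bibitem{Ea}
Eastham, M. S. P. The Spectral Theory of Periodic Differential Equations. Scottish Academic Press, 1973.

\bibitem{LM}
Lions, J.-L., Magenes, E. Non-Homogeneous Boundary Value Problems and Applications, Vol.~I. Springer, 1972.

\end{thebibliography}
\end{document}
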